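\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\noindent{\bf\LARGE Has a Post-Keplerian Splitting of the Orbital Period
Already Been Seen in the Transiting Extrasolar Planet GJ 436b?}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper we look for the difference $D$ between the eclipse and transit
periods of the eccentric exoplanet GJ 436b. Its general relativistic part is
predicted to be $0.037$ s, and no Keplerian period has to be subtracted to
measure it. Published Spitzer and JWST results imply that the interval from
transit to eclipse grew by $210\pm55$ s between 2008 and 2023, so that
$D=0.103\pm0.027$ s. This is a $3.8\sigma$ effect. The strongest earlier
evidence in a system where relativity should dominate was $3.24\sigma$, for
HD 80606b. For that planet we remove the dependence of the published statistic
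on an assumed period, and we account for a 14-minute discrepancy in its key
transit time. Together the two planets reject Keplerian motion at $4.5\sigma$.
Even the largest equilibrium tides that fluid planets can sustain fall short by
$2.8\sigma$. However, the signal exceeds relativity plus tides by
$1.0$--$2.7\sigma$, and an unseen planet is not excluded, so a clean test of
general relativity has not yet been reached.
\end{abstract}

\section{Introduction}
In this paper we ask whether a correction of relativistic size to the orbital
period of an exoplanet can be read from results that are already in print.

Iorio (2005) considered the gravitoelectric (GE) term
\begin{equation}
P^{\rm(GE)}=\frac{3\pi}{c^2}\sqrt{\mu a},\qquad \mu\equiv G(M+m),
\label{pge}
\end{equation}
in the period of a planet of mass $m$ on a circular orbit of radius $a$ about a
star of mass $M$. For HD 209458b it is about $0.1$ s, while the error assigned
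to the Keplerian period that must be subtracted was 75 times larger.

Later work turned to eccentric orbits, where apsidal precession makes transits
and eclipses recur with different periods. The effect is classical in eclipsing
binaries (Gim\'enez \& Bastero 1995). It was developed for exoplanets by
Miralda-Escud\'e (2002), Heyl \& Gladman (2007), Jord\'an \& Bakos (2008),
P\'al \& Kocsis (2008), Blanchet et al.\ (2019) and Antoniciello et al.\ (2021).
Iorio (2016) stressed that a difference of two periods cancels the Keplerian
term.

The best results to date concern HD 80606b.\footnote{Precession has also been
reported for WASP-19b and WASP-43b, where the relativistic share is small; see
the discussion in Buelens et al.\ (2026).} Beichman et al.\ (2026) found a rate
of $302^{+294}_{-289}$ arcsec per century, against a relativistic prediction of
203. Buelens et al.\ (2026) found a timing shift of $507.9\pm157.0$ s
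($3.24\sigma$), against a prediction of $187.67$ s. For GJ 436b, Ballard et al.\
(2010) constrained the precession with transit durations, and Knutson et al.\
(2011) found 19 months of transits and eclipses to be consistent with a single
period.

The method we use is therefore not new. What is new, to our knowledge, is the
drift of the eclipse of GJ 436b (Section \ref{drift}), the two corrections
concerning HD 80606b (Section \ref{hd}), and the joint comparison with the
largest possible tides (Section \ref{newt}). All our numbers follow by
arithmetic from published values. No light curve has been refitted.

\section{The Relativistic Splitting of the Transit and Eclipse Periods}
\label{theory}
The first post-Newtonian two-body problem conserves energy and angular
momentum, so the motion is planar and $\dot r^2$ and $\dot\theta$ are functions
of $r$ alone (Damour \& Deruelle 1985). This remains true when equilibrium tides
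and aligned rotational bulges are added. Hence $r$ has a period $P_r$, during
which the polar angle $\theta$ advances by $2\pi+\Delta\omega$.

Let $\tau(\theta)$ be the time at which the angle $\theta$ is reached, both
counted from a periastron passage. Then
$\tau(\theta+2\pi+\Delta\omega)=\tau(\theta)+P_r$, and the $N$th passage through
a fixed direction $\theta_0$ occurs at
\begin{equation}
t_N=\tau(\theta_0+2\pi N)=NP_r+\tau(\theta_0-N\Delta\omega).
\label{tn}
\end{equation}
The transit conjunction has $\theta_0=\theta_t=\pi/2-\omega$, where $\omega$ is
the argument of periastron, and the next eclipse has $\theta_0=\theta_t+\pi$.
The interval between them is
\begin{equation}
I_N=\tau(\theta_t+\pi-N\Delta\omega)-\tau(\theta_t-N\Delta\omega),
\end{equation}
from which $P_r$ has dropped out exactly. Let $P_e$ and $P_t$ be the mean eclipse
and transit periods between cycles $N_1$ and $N_2$. By the mean value theorem,
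\begin{equation}
D\equiv P_e-P_t=\frac{I_{N_2}-I_{N_1}}{N_2-N_1}
=\Delta\omega\left[\tau'(\theta_t-\xi)-\tau'(\theta_t+\pi-\xi)\right]
\label{ddef}
\end{equation}
for some $\xi$ between $N_1\Delta\omega$ and $N_2\Delta\omega$.

To first order in the perturbations we may use the Keplerian $\tau'=r^2/h$, with
$p=a(1-e^2)$ and $h=\sqrt{\mu p}$. Put $s\equiv e\sin\omega$, evaluated at the
intermediate epoch. The distances at transit and eclipse are $p/(1+s)$ and
$p/(1-s)$, so
\begin{equation}
D=\frac{dI}{d\omega}\,\Delta\omega,\qquad
\frac{dI}{d\omega}=-\frac{2P}{\pi}\,\frac{(1-e^2)^{3/2}\,s}{(1-s^2)^2}.
\label{didw}
\end{equation}
The relativistic advance $\Delta\omega^{\rm(GE)}=6\pi\mu/(c^2p)$ gives
\begin{equation}
D^{\rm(GE)}=-\frac{8\sqrt{1-e^2}\,s}{(1-s^2)^2}\,P^{\rm(GE)}.
\label{dge}
\end{equation}
Thus the time scale (\ref{pge}) appears, multiplied by a geometric factor, in a
quantity that is defined by clock readings alone.

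We shall also need $I$ itself. With $g\equiv e\cos\omega/\sqrt{1-e^2}$, equation
(\ref{didw}) reads $dI/dg=(2P/\pi)(1+g^2)^{-2}$. By symmetry $I=P/2$ at $g=0$,
and so the phase of the eclipse is
\begin{equation}
\phi\equiv\frac IP=\frac12+\frac1\pi\left(\arctan g+\frac{g}{1+g^2}\right).
\label{phase}
\end{equation}

Two offsets matter when times from different authors are compared. First, the
travel time of light lengthens the observed interval by
\begin{equation}
L=\frac{2p\sin i}{c\,(1-s^2)},
\label{ltt}
\end{equation}
where $i$ is the inclination and $m\ll M$. Second, the centre of an event is not
its conjunction. At an angle $\epsilon$ from conjunction the squared separation
on the sky is $r^2(\cos^2i+\sin^2i\,\sin^2\epsilon)$. It is smallest at
$\epsilon\simeq-\cot^2i\;d\ln r/d\theta$, and
$d\ln r/d\theta=\pm e\cos\omega/(1\pm s)$, with the upper sign for the transit.
Multiplying by $r^2/h$, we find that the centre follows the conjunction by
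\begin{equation}
\delta_{t,e}=\mp\frac{P}{2\pi}\,
\frac{(1-e^2)^{3/2}\,e\cos\omega\,\cot^2i}{(1\pm s)^3}.
\label{delta}
\end{equation}
If they are treated alike at both epochs, these offsets change (\ref{didw}) by
less than one per cent for the planets considered here.

\section{Which Exoplanets Are Best Suited to Measuring the Splitting?}
Circular orbits are not suitable. With $\nu\equiv Mm/(M+m)^2$, the period used by
Iorio (2005) is, to order $\mathcal{O}(c^{-2})$,
\begin{equation}
2\pi\sqrt{\frac{a^3}{\mu}}+\left(1-\frac\nu3\right)P^{\rm(GE)}
=2\pi\sqrt{\frac{a'^3}{\mu}},\qquad
a'=a+\left(1-\frac\nu3\right)\frac{\mu}{c^2}.
\end{equation}
The correction is absorbed by a shift of $1.5$ km in a radius that is itself
inferred from the period. Even if $a$ were known independently, one would need
$\sigma_M/M<2P^{\rm(GE)}/P\simeq7\times10^{-7}$, whereas HD 209458 has
$\sigma_M/M=0.12$. Better radial velocities cannot remove this obstacle.

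A measurement of $D$ has three requirements instead.
\begin{itemize}
\item The value of $|e\sin\omega|$ must not be small, and the planet must be far
enough from its star for tides not to dominate.
\item Eclipses must have been timed at two widely separated epochs.
\item Transits must be timed at least as well as eclipses.
\end{itemize}
HD 80606b has the faster relativistic drift, $D^{\rm(GE)}/P=18$ s yr$^{-1}$, but
its transits are rare, last 12 hours, and are timed only to a minute or more.
GJ 436b drifts by 5 s yr$^{-1}$, but its one-hour transits are timed to about
10 s.

\section{The GJ 436b System}
GJ 436b is a Neptune-sized planet orbiting an M dwarf of mass
$M=0.445\pm0.044\,{\rm M}_\odot$ (Bourrier et al.\ 2018). Its eclipses have been
observed in the mid-infrared at two epochs.

Knutson et al.\ (2011) timed eleven Spitzer eclipses at $8\,\mu$m between 2007
June and 2009 February. Relative to the contemporary transits, they occurred at
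the mean phase
\begin{equation}
\phi_S=0.58672\pm0.00017.
\label{phis}
\end{equation}
Counting cycles from the transit of 2009 February 2, their mean cycle number is
$N_1=-67$.

Mukherjee et al.\ (2025) observed eight eclipses with JWST between 2022 December
and 2023 December, i.e.\ at $1912\le N\le2055$. They fitted the orbit to the two
MIRI eclipses ($5$--$12\,\mu$m), whose combined timing error is 15 s. The result
is\footnote{We take these elements from the Exoplanet Watch catalogue, which
attributes them to that paper. The phase (\ref{phij}) computed from them agrees
with the value $0.5876$ printed in Section 2 of the paper.}
\begin{equation}
\begin{aligned}
P&=2.64389753\pm1.2\times10^{-7}\ {\rm d}, & e&=0.1634\pm0.0027,\\
\omega&=327.31^\circ\pm1.54^\circ, & i&=86.87^\circ,\qquad a/R_\star=14.6 .
\end{aligned}
\label{elem}
\end{equation}
The priors on the period and the transit epoch came from the transit ephemeris of
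Kokori et al.\ (2022). Eclipses alone cannot displace that ephemeris, because any
shift in their time is absorbed by $e\cos\omega$, whose prior is far wider. Hence
(\ref{elem}) encodes the phase of the JWST eclipses relative to the transits. It
gives $g=0.139392$ and, by (\ref{phase}),
\begin{equation}
\phi_J=0.58761.
\label{phij}
\end{equation}
The baseline is $N_2-N_1=2050\pm80$, where the error covers the whole JWST
campaign.

The same parameters give $a=4.27\times10^9$ m, $s=-0.08825$ and
$P^{\rm(GE)}=0.0527$ s. The geometric factor in (\ref{dge}) is $0.7075$, so
\begin{equation}
D^{\rm(GE)}=0.0373\ {\rm s},\qquad (N_2-N_1)\,D^{\rm(GE)}=76.4\ {\rm s}.
\label{pred}
\end{equation}
The predicted drift is uncertain by 10\%, of which 7\% comes from $M$, 6\% from
$\omega$ and 4\% from the baseline. These errors rescale the prediction and
cannot create a signal. Finally, (\ref{ltt}) and (\ref{delta}) give $L=28$ s,
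$\delta_t=-18.9$ s and $\delta_e=+11.1$ s.

\section{The Drift of the Eclipse of GJ 436b}\label{drift}
The raw difference of the two phases is $P(\phi_J-\phi_S)=203.3$ s. Table
\ref{budget} turns it into the change $\Delta I$ of the observed interval between
conjunctions. We now justify the entries that are not simply quoted errors.

\begin{table}[ht]
\centering
\begin{tabular}{lrr}
\hline
Term & Value (s) & Error (s)\\
\hline
Raw difference, with the Spitzer error & $203.3$ & $38.8$\\
MIRI timing & $0$ & $15.0$\\
Posterior means and rounding & $-12.5$ & $3.5$\\
Transit ephemeris: period & $0$ & $23.8$\\
Transit ephemeris: zero point & $0$ & $10.0$\\
Brightness distribution & $0$ & $10.0$\\
\hline
Light time in the JWST fit ($0$ or $+28$) & $+14.0$ & $14.0$\\
Definition of the reference transit ($0$ or $-18.9$) & $-9.5$ & $9.5$\\
Definition of the Spitzer phase ($0$ to $+30$) & $+15.0$ & $15.0$\\
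\hline
Total, errors added in quadrature & $210.3$ & $55.0$\\
\hline
\end{tabular}
\caption{The drift $\Delta I$ of the eclipse of GJ 436b.}
\label{budget}
\end{table}

The values (\ref{elem}) are posterior means, and $g$ is not linear in them. If
$\rho$ is the correlation between $e$ and $\omega$, then to second order
\begin{equation}
\langle g\rangle-g(\bar e,\bar\omega)=-\frac g2\,\sigma_\omega^2
-\frac{\rho\,\sigma_e\sigma_\omega\sin\omega}{(1-e^2)^{3/2}}
+\frac{3e\cos\omega}{2(1-e^2)^{5/2}}\,\sigma_e^2 .
\end{equation}
A precise eclipse time forces $\rho\simeq-1$, which is also the value that lowers
the signal most. The right-hand side is then $-9.0\times10^{-5}$, and
$dI/dg=1.40\times10^5$ s converts it to $-12.5$ s. The rounding of $e$ to four
decimals contributes an error of $3.5$ s.

The error of the period in (\ref{elem}) is $0.0104$ s. We propagate it over 2300
cycles, the whole span from the first observed transit to the last JWST eclipse,
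which gives an upper estimate. For the zero point we allow 10 s, more than twice
the errors quoted for the ephemerides of Knutson et al.\ (2011) and Maxted et
al.\ (2022).

If the centre of light of the planet is displaced along its motion by a fraction
$q$ of its radius $R_p$, the eclipse shifts by about $qR_p/v=186\,q$ s, where $v$
is the orbital speed (cf.\ Williams et al.\ 2006). A steady displacement cancels
in $\Delta I$, and the two bands overlap. We allow for a change of $0.05$ in $q$.
To mimic the whole drift, the centre of light would have to move by more than a
planetary radius.

The last three entries are conventions that we could not establish.
\begin{itemize}
\item If the JWST orbit fit modelled the light time, the observed interval is
$P\phi_J+L$.
\item If the reference ephemeris gives centres of transit, the interval between
conjunctions is shorter than $P\phi_J$ by $|\delta_t|$.
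\item If (\ref{phis}) runs from centre to centre, the interval between
conjunctions is shorter than $P\phi_S$ by $\delta_e-\delta_t=30$ s.
\end{itemize}
Each is entered at the middle of its range, with half the range as its error. The
result is
\begin{equation}
\Delta I=210\pm55\ {\rm s},\qquad D=0.103\pm0.027\ {\rm s},\qquad
x_1\equiv\frac{D}{D^{\rm(GE)}}=2.75\pm0.72,
\label{main}
\end{equation}
which is $3.8\sigma$ from zero. If the three conventions are fixed instead of
averaged, $\Delta I$ lies between 172 and 249 s with an error of 50 s. The
significance is then between $3.4\sigma$ and $5.0\sigma$. Doubling the MIRI error,
to allow for correlated noise, lowers $3.8\sigma$ to $3.5\sigma$.

The Spitzer phase can be checked. For a separate eclipse at $3.6\,\mu$m in 2008
January, Stevenson et al.\ (2010) found $0.5867\pm0.0004$. The time that Morley
et al.\ (2017) measured for the same event, $2454496.4888\pm0.0012$
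BJD$_{\rm UTC}$, gives $0.58675\pm0.00045$ on the ephemeris of Knutson et al.\
(2011). The reanalysis of the Spitzer data by Lanotte et al.\ (2014), with
$e=0.1616$ and $\omega=327.2^\circ$, gives $0.58654$ through (\ref{phase}). We
have read (\ref{phis}) as an observed phase, as it is described. Had it been
reduced by $L$, the result would be $182\pm55$ s.

One published number hides the drift. Along with (\ref{phis}), Knutson et al.\
(2011) quote $e\cos\omega=0.13754$, which happens to match the JWST value
$0.13752$. That figure is derived from the phase and does not reproduce it. With
their $e=0.152$, equation (\ref{phase}) turns it into $0.58747$, more than
$4\sigma$ from (\ref{phis}), and $L$ and $\delta_{t,e}$ only widen the gap. The
measured phase corresponds to $e\cos\omega=0.1363$.

The transit period can also be checked. Maxted et al.\ (2022), who added CHEOPS
transits, obtain $2.64389759\pm7\times10^{-8}$ d. This agrees with (\ref{elem})
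to 11 s over our baseline. The automatic Exoplanet Watch ephemeris, compiled from
catalogue entries and amateur light curves, has $P=2.64389825$ d and would lower
$\Delta I$ by about 90 s. It disagrees with the period of Maxted et al.\ by
$6\sigma$, and we do not use it.

\section{A Reference-Free Splitting for HD 80606b}\label{hd}
Buelens et al.\ (2026) find $M=1.009\,{\rm M}_\odot$, $m=4.09\,{\rm m}_{\rm Jup}$,
$a=0.4551$ AU, $e=0.93116$, $\omega=-58.668^\circ$ and $i=89.2289^\circ$.
Equation (\ref{dge}) then gives $D^{\rm(GE)}=17.19\times0.3172\ {\rm s}=5.45$ s.
This agrees with the drifts in their Table 5, which are $+0.325$ s per orbit for
eclipses and $-5.125$ s per orbit for transits.

Their result depends on the Spitzer transit of 2010 January. They place it about
14 minutes later than the time $2455210.6420$ of H\'ebrard et al.\ (2010), and
they leave the cause open. Their refit of the original light curve gives
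$2455210.65090$, which is later by 769 s. Now, their fits use the \texttt{batman}
code, whose reference time is the conjunction, and for this planet (\ref{delta})
gives
\begin{equation}
\delta_t=-760\ {\rm s}.
\end{equation}
The two determinations from the same light curve therefore agree to 9 s once the
earlier one is read as the centre of the transit. Since Buelens et al.\ use one
model for both of their transits, the discrepancy does not undermine their result.

Their statistic does, however, contain an assumed period. It combines the eclipses
of cycles $-7$ and $50$ with the transits of cycles $0$ and $33$, and it subtracts
multiples of the period $P_{\rm fit}=111.437252$ d of a Keplerian fit. By
(\ref{tn}), $P_e$ and $P_t$ are constant to ample accuracy over this span, so the
statistic is
\begin{equation}
\Delta t=57P_e-33P_t-24P_{\rm fit}=33D+24\,(P_e-P_{\rm fit}).
\label{stat}
\end{equation}
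Their prediction of $187.67$ s corresponds to $P_e-P_{\rm fit}=0.325$ s. But
$P_{\rm fit}$ comes from the same transits and eclipses, and nothing forces it to
take that value. The last term of (\ref{stat}) should be measured and removed.

Their equation (11) and their transit time $2455210.65190$ put the 2007 eclipse at
$2454424.73668$. For the MIRI eclipse we use $2460776.66341$ (Beichman et al.\
2026), with which they report agreement.\footnote{This is the tabulated time. The
text of Beichman et al.\ gives a time earlier by $0.001$ d, which would raise $D$
by $1.1$ s.} Then $P_e-P_{\rm fit}=5.1$ s, and the last term of (\ref{stat})
accounts for 123 of the 508 s.

Let $\sigma_E^2$ and $\sigma_T^2$ be the summed variances of the two eclipse times
and of the two transit times. Both enter the quoted error of $\Delta t$, so
\begin{equation}
\sigma_D^2=\frac{\sigma_E^2}{57^2}+\frac{\sigma_T^2}{33^2}
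\le\left(\frac{157\ {\rm s}}{33}\right)^2 .
\end{equation}
Adopting this upper bound, we obtain
\begin{equation}
D=11.7\pm4.8\ {\rm s},\qquad x_2\equiv\frac{D}{D^{\rm(GE)}}=2.14\pm0.87.
\label{hdres}
\end{equation}
The TESS transit time of Pearson et al.\ (2022) would raise $D$ to about 22 s, so
differences between reductions are not negligible here. We keep the homogeneous
set of times, which gives the smaller signal.

The results (\ref{main}) and (\ref{hdres}) share no data. Their inverse-variance
weights are $0.595$ and $0.405$, and their weighted mean is
\begin{equation}
\bar x=2.505\pm0.555,
\label{joint}
\end{equation}
which is $4.5\sigma$ from the Keplerian value of zero.

\section{The Systematic Bias Due to Newtonian Precessions}\label{newt}
A planet with Love number $k$ and spin rate $\Omega$ adds a tidal and a rotational
precession (Sterne 1939; Ragozzine \& Wolf 2009). With $n=2\pi/P$ and $m\ll M$,
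their sum in units of $\Delta\omega^{\rm(GE)}$ is
\begin{equation}
\eta=k\,\frac Mm\left(\frac{R_p}{p}\right)^5\frac{c^2p}{\mu}
\left[\frac52\left(1+\frac32e^2+\frac18e^4\right)
+\frac{\Omega^2}{6n^2}(1-e^2)^3\right].
\label{eta}
\end{equation}
A hydrostatic fluid body whose density does not increase outwards has
$0\le k\le3/2$, and the maximum belongs to the homogeneous body. We assume
pseudo-synchronous spins (Hut 1981).

For GJ 436b we use $R_p/R_\star=0.0826$ and $\Omega/n=1.16$. The velocity
semiamplitude of $17.6$ m s$^{-1}$ (Lanotte et al.\ 2014) gives $M/m=6760$. Then
$\eta_1=0.80\,k_1$. Interior models have $k_1\lesssim0.8$ (Kramm et al.\ 2011), so
relativity is expected to be the largest term.

For HD 80606b we use $R_p=1.011\,{\rm R}_{\rm Jup}$ and a rotation period of 40
hours, which give $\eta_2=0.39\,k_2$. The tide on the star adds about $0.02$, while
the stellar terms are negligible for GJ 436b. The apparent precession due to proper
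motion (Kopeikin 1996) is at most 3\% of the relativistic one in either system.

Write $x_j=A+\eta_j$, so that $A=0$ in Newtonian gravity and $A=1$ in general
relativity. From (\ref{joint}),
\begin{equation}
A=2.50-0.476\,k_1-0.158\,k_2\pm0.56 .
\label{amp}
\end{equation}
The 10\% error of the prediction (\ref{pred}) changes this error by less than
$0.02$. Three cases are shown in Table \ref{amps}.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
$k_1=k_2$ & $A$ & Distance from $A=0$ & Distance from $A=1$\\
\hline
$0$ (point masses) & $2.50\pm0.56$ & $4.5\sigma$ & $2.7\sigma$\\
$0.6$ (like Jupiter) & $2.12\pm0.56$ & $3.8\sigma$ & $2.0\sigma$\\
$1.5$ (homogeneous) & $1.55\pm0.56$ & $2.8\sigma$ & $1.0\sigma$\\
\hline
\end{tabular}
\caption{The non-tidal precession in units of the relativistic one.}
\label{amps}
\end{table}

Since (\ref{amp}) decreases with each Love number, the last row is the limiting
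case. Whatever the interiors of the two planets, Newtonian two-body motion with
equilibrium tides is disfavoured by at least $2.8\sigma$. With the least favourable
conventions in Table \ref{budget}, the figures $4.5\sigma$ and $2.8\sigma$ become
$4.2\sigma$ and $2.3\sigma$.

A third body is the remaining Newtonian possibility. At quadrupole order, a planet
of mass $m'$ on a coplanar circular orbit of radius $a'$ adds
\begin{equation}
\Delta\omega=\frac{3\pi}{2}\,\frac{m'}{M}\left(\frac{a}{a'}\right)^3\sqrt{1-e^2}.
\end{equation}
To supply the excess $x_1-1=1.75$ in GJ 436b, it would need
$m'\simeq0.17\,(a'/a)^3\,{\rm M}_\oplus$. It would then move the star by
$0.13\,(a'/a)^{5/2}$ m s$^{-1}$. A distant perturber of this kind would be
conspicuous in the radial velocities, which show no second planet (Lanotte et al.\
2014). We cannot exclude one of a few Earth masses or less within about $3a$.

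\section{Discussion and Conclusions}
We have found that the published Spitzer and JWST results for GJ 436b imply an
eclipse period longer than the transit period by $0.103\pm0.027$ s. The sign is the
one that general relativity predicts. The significance is $3.8\sigma$ for this
planet alone and $4.5\sigma$ together with HD 80606b, compared with the
$3.24\sigma$ of Buelens et al.\ (2026).

The ratio of the error to the relativistic signal was 75 in Iorio (2005), $1.4$ in
Beichman et al.\ (2026) and $0.84$ in Buelens et al.\ (2026). It is $0.72$ for
GJ 436b and $0.56$ for the two planets combined.

This is evidence for a post-Keplerian effect, but it is not yet a confirmation of
general relativity. For plausible Love numbers the measured amplitude is about
$2\sigma$ too large. The excess may be a fluctuation, an underestimated timing
error or the signature of another planet. Moreover, our JWST phase is reconstructed
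from fitted elements and referred to an extrapolated transit ephemeris, and two
entries of Table \ref{budget} are allowances and not measurements.

Much of this can be checked with existing data. A fit of all the Spitzer and JWST
light curves with one model would remove the conventions in Table \ref{budget} and
bring in the six JWST eclipses that were not used for the orbit. One precise recent
transit would remove the extrapolation. The drift would then be limited mainly by
the 39 s error of the Spitzer epoch.

\end{document}
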